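\documentclass[10pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=1.4in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gal}{\textnormal{Gal}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Infinite Cohen-Lenstra Moments by Counting Lattice Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The nonabelian Cohen-Lenstra problem asks how many unramified $G$-extensions, Galois over $\Q$, a quadratic field has on average. Alberts proved that the average is infinite, over real fields and over imaginary fields, when $G$ is the quaternion group $Q_8$ or the dihedral group $D_4$ of order $8$. We give one elementary proof for all four cases. The extensions are written down from lattice points in a square, and each large prime $\ell$ contributes at least a constant times $1/\ell$ to the average. No $L$-functions, character sums or classification of unramified extensions are needed.
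\end{abstract}

\section{Introduction}

This paper gives a short proof that two nonabelian Cohen-Lenstra moments are infinite. Let $\mathcal{D}^{\pm}_X$ be the set of quadratic fields $k$ with $0<\pm d_k\le X$. For a finite group $G$, let $N^\pm(G;X)$ count the unramified $G$-extensions $K/k$ with $k\in\mathcal{D}^\pm_X$ and $K$ Galois over $\Q$, and put
\begin{align*}
E^{\pm}(G)=\lim_{X\to\infty}\frac{N^\pm(G;X)}{\#\mathcal{D}^\pm_X}.
\end{align*}
We write $E^\pm(G,G')$ when only those $K$ with $\Gal(K/\Q)\cong G'$ are counted. The heuristics of [CL] predict a finite value for abelian $G$ of odd order, and Wood [W] has conjectured for which groups the value is infinite. The main theorem of Alberts [A, Corollary 4.3] confirms two cases:
\begin{align*}
E^\pm(Q_8)=E^\pm(D_4)=\infty.
\end{align*}
For us, unramified includes the infinite places. The theorem then holds under either convention.

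The difficulty lies with $Q_8$. The proof in [A] starts from Lemmermeyer's classification [L], which expresses the count by Legendre symbols. It continues the resulting Dirichlet series into zero-free regions, applies a Tauberian theorem, and sums the residues using the Goldfeld-Hoffstein mean value theorem for $L(1,\chi)$ [GH]. Alberts and Klys [AK], and Klys [K] for a class of groups including both of ours, later found all moments of a normalized count. Those results are much more precise than ours. They also begin with an exact formula in Legendre symbols, and they rely on the character sum estimates of Fouvry and Kl\"uners [FK].

Our argument uses basic algebraic number theory and the divergence of $\sum 1/\ell$ over primes. For $Q_8$ it runs as follows. Given a large prime $\ell$, there are $\gg\ell^2$ suitable fields $\Q(\sqrt{5n})$ with $n\asymp\ell^2$ that have an ideal $\fl$ of norm $\ell$. In each of them, $\fl^2$ is a plane lattice with $\asymp X/\ell^3$ points in a square of side $\asymp\sqrt X$. A positive proportion of these points give extensions counted by $N^\pm(Q_8;X)$, and each extension is obtained a bounded number of times, even as $\ell$ varies. So $\ell$ contributes $\gg X/\ell$.

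Several ingredients come from earlier work. The fields in Proposition \ref{construct} are a special case of the constructions in [L], and we identify their groups by the sign test that [L, Lemma 1] attributes to Furtw\"angler. Factoring a radicand into a squarefree ideal times a square is standard in counting quadratic extensions [CDO]. Lemma \ref{distinct} adapts the reduction-theoretic principle that ideals of small norm cannot be related by a small irrational element, which [EV] apply to small split primes. Adding the densities of infinitely many subfamilies is the strategy of [Bh] and [A]. What we add is the count of radicands in $\fl^2$, summed over $\ell$, which replaces both the classification and the analysis.

In Section 2 we check that each of our two groups allows only one $G'$. Section 3 is an independent aside, giving a short proof of the classification in [A] for affine groups, with one correction. The proof that the moments are infinite is Section 4.

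\section{GI-extensions}

The following terminology is due to Boston [Bo].

\begin{definition}
A GI-extension of $G$ is a group $G'$ that contains $G$ with index $2$ and is generated by the involutions of $G'\setminus G$.
\end{definition}

If $K/k$ is counted by $N^\pm(G;X)$, then $\Gal(K/\Q)$ is a GI-extension of $G$. Indeed, the inertia groups meet $G$ trivially, and they generate $\Gal(K/\Q)$ because $\Q$ has no nontrivial unramified extension.

Let $t\in G'\setminus G$ be an involution in a GI-extension. Then \emph{the elements of $G$ inverted by $t$ generate $G$}. For if $H$ is the subgroup they generate, then $H\langle t\rangle$ is a subgroup containing every involution $gt$ with $g\in G$, so it is all of $G'$.

\begin{lemma}\label{unique}
Up to isomorphism, $Q_8$ and $D_4$ each have at most one GI-extension.
\end{lemma}

\begin{proof}
Among the elements inverted by $t$ there are two, $a$ and $b$, that do not commute. They generate $G$, so they determine the action of $t$. In $Q_8$ all generating pairs are equivalent under automorphisms, which settles that case. In $D_4$ we may assume that $a$ has order $2$. Then $t$ or $at$ is a central involution, according as $b$ has order $2$ or $4$. Hence $G'\cong D_4\times C_2$.
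\end{proof}

\section{GI-extensions of affine groups}

Let $q$ be a power of a prime $p$, let $V=(\F_q,+)$, and let $C\le\F_q^\times$ have order $d$. Alberts [A, Theorems 3.6 and 3.7] studies the affine groups $G(q,d)=V\rtimes C$ as a source of vanishing moments.

\begin{proposition}
A GI-extension of $G=G(q,d)$ exists exactly when $-1$ is a power of $p$ modulo $d$. If $d\ne2$, there is at most one up to isomorphism.
\end{proposition}

\begin{proof}
By Section 2, the only GI-extension of an abelian group is its generalized dihedral group. So let $d>1$, and let $G'$ be a GI-extension of $G$. As $V$ is characteristic in $G$, we may form $G'/V$. This is a GI-extension of $C$, hence dihedral. A subgroup of order $d$ in $G$ is cyclic and fixes a point of $\F_q$. These subgroups are therefore the point stabilizers, which $V$ permutes simply transitively. So some $t\in G'\setminus G$ normalizes $C$, and therefore inverts it. Since $t^2\in V$ also normalizes $C$, we have $t^2=1$.

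Thus $G'$ is determined by the action of $t$ on $V$, which satisfies $t(cv)=c^{-1}t(v)$. Conjugation by $t$ is then an automorphism of the field $\F=\F_p[C]\subset\textnormal{End}(V)$ inverting $C$. It is a power of Frobenius, so $p^j\equiv-1\pmod d$ for some $j$. If $d>2$ this automorphism has order $2$. By Galois descent, $V$ then has an $\F$-basis fixed by the semilinear involution $t$, which gives uniqueness.

Conversely, given such a $j$, let $t$ invert $C$ and act on $V\cong\F^r$ by $x\mapsto x^{p^j}$ in each coordinate. The involutions of $G\rtimes\langle t\rangle$ outside $G$ generate a normal subgroup containing $Ct$. It contains $t$ and all conjugates of $C$, so it is the whole group.
\end{proof}

\textbf{Remark:} The condition $d\ne2$ is absent from the 2016 version of [A], but it is needed. Both $G(9,2)\times C_2$ and $S_3\times S_3$ are GI-extensions of $G(9,2)$.

\section{Unramified Quaternion and Dihedral Extensions}

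We first construct extensions and then count them. Fix the sign $\pm$ and one of the two triples
\begin{align*}
(G,e,\beta)=\Big(Q_8,\ 5,\ -\frac{5+\sqrt5}{2}\Big)\qquad\text{or}\qquad (G,e,\beta)=(D_4,\ 1,\ 1).
\end{align*}
In both cases $\beta\in\Q(\sqrt5)$ has norm $e$, and $\beta/\sqrt e$ is a unit. Also $\sqrt\beta\in\Q(\zeta_5)$, since $(\zeta_5-\zeta_5^{-1})^2=-(5+\sqrt5)/2$.

For a squarefree $n>1$ with $n\equiv1\pmod4$ and $5\nmid n$, we write $F=\Q(\sqrt{en})\subset\R$. This field has discriminant $en$, and the ideal $\fe=(e,\sqrt{en})$ satisfies $\fe^2=(e)$. A bar denotes conjugation in $F$, and $p$ always denotes a prime.

\begin{proposition}\label{construct}
Let $m\ne1$ be an integer with $m\equiv1\pmod4$ and $5nm$ squarefree. Let $\fl$ be an ideal of $\mathcal{O}_F$ of norm $\ell$, and suppose that $\alpha\in\fe\fl^2$ satisfies
\begin{align*}
\alpha\bar\alpha=em\ell^2,\qquad \alpha\equiv1\pmod4,\qquad \alpha\beta>0.
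\end{align*}
Then $K=\Q(\sqrt5,\sqrt n,\sqrt m,\sqrt{\alpha\beta})$ is Galois over $\Q$ and is an unramified $G$-extension of $k=\Q(\sqrt{5nm})$.
\end{proposition}

\begin{proof}
Put $L=\Q(\sqrt5,\sqrt n,\sqrt m)$ and $\mu=\alpha\beta$. The norms $em\ell^2$ of $\alpha$ and $e$ of $\beta$ are squares in $L$. So every conjugate of $\mu$ is $\mu$ times a square in $L$, and $K/\Q$ is Galois.

Each of the three elements $\tau\ne1$ of $\Gal(L/k)$ fixes one of $\sqrt5,\sqrt n,\sqrt m$ and negates the other two. We have $\mu\,\tau(\mu)=\gamma^2$, with $\gamma\in L$ as in the table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc|cc}
 & \multicolumn{2}{c|}{e=5} & \multicolumn{2}{c}{e=1}\\
\tau\text{ fixes} & \gamma & \tau(\gamma)/\gamma & \gamma & \tau(\gamma)/\gamma\\ \hline
\sqrt5 & \ell\beta\sqrt{5m} & -1 & \ell\sqrt m & -1\\
\sqrt n & 5\ell\sqrt m & -1 & \alpha & +1\\
\sqrt m & \alpha\sqrt5 & -1 & \ell\sqrt m & +1
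\end{array}
\]
Let $\sigma$ be any extension of $\tau$ to $K$. Applying $\sigma$ to $\sqrt\mu\,\sigma(\sqrt\mu)=\pm\gamma$ gives $\sigma^2(\sqrt\mu)/\sqrt\mu=\tau(\gamma)/\gamma$. So $\sigma$ has order $4$ when the sign in the table is $-1$, and order $2$ otherwise. In particular $K\ne L$, and $\Gal(K/k)$ has order $8$. For $e=5$ it has six elements of order $4$, so it is $Q_8$. For $e=1$ it has five involutions, so it is $D_4$.

Since $5,n,m$ are pairwise coprime quadratic discriminants, $L/k$ is unramified at all finite primes. Write $(\alpha)=\fe\fm\fl^2$, so that $N\fm=|m|$. Every prime dividing $\fm$ has ramification index $2$ in $L/F$, and $\fe\mathcal{O}_L=\beta\mathcal{O}_L$. Hence $\mu\mathcal{O}_L=(\beta\fl)^2\fm\mathcal{O}_L$ is the square of an ideal, and $K/L$ is unramified at odd primes. Above $2$, both $F(\sqrt\alpha)/F$ and $\Q(\zeta_5)/\Q$ are unramified, the first because $\alpha\equiv1\pmod4$. As $K\subset L(\sqrt\alpha,\zeta_5)$, so is $K/L$. Finally, if $k$ is real then $m>0$. In that case $\alpha$, $\beta$ and their conjugates all have the same sign, so $K$ is totally real.
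\end{proof}

We now choose the fields $F$. The next two lemmas are union bounds, and both use
\begin{align}\label{twelfth}
\sum_{p\ge7}\frac1{p^2}<\sum_{j\ge3}\frac1{2j(2j+2)}=\frac1{12}.
\end{align}

\begin{definition}
Let $\ell\ge7$ be prime, and let $n\equiv1\pmod{60}$ with $8\ell^2<n\le68\ell^2$. The pair $(\ell,n)$ is admissible if
\begin{itemize}
\item[(a)] $en$ is a square modulo $\ell$, possibly zero,
\item[(b)] $n$ is squarefree,
\item[(c)] $\sum_{p\mid n}1/p\le1/2$.
\end{itemize}
\end{definition}

\begin{lemma}\label{pairs}
For every sufficiently large prime $\ell$ there are at least $\ell^2/5$ admissible pairs $(\ell,n)$.
\end{lemma}

\begin{proof}
There are $\ell^2$ candidates for $n$. They are equidistributed modulo $\ell$, so at least $\ell^2/2$ satisfy (a). By \eqref{twelfth}, the number failing (b) is at most
\begin{align*}
\sum_{7\le p\le9\ell}\Big(\frac{\ell^2}{p^2}+1\Big)\le\frac{\ell^2}{12}+9\ell,
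\end{align*}
and the number failing (c) is at most
\begin{align*}
2\sum_n\sum_{p\mid n}\frac1p\le2\sum_{7\le p\le68\ell^2}\frac1p\Big(\frac{\ell^2}p+1\Big)\le\frac{\ell^2}6+O(\log\ell).
\end{align*}
At least $\ell^2/4-O(\ell)$ candidates remain.
\end{proof}

For each admissible pair, use (a) to choose an ideal $\fl\subset\mathcal{O}_F$ of norm $\ell$. The map $\alpha\mapsto(\alpha,\bar\alpha)$ makes $\Lambda=\fe\fl^2$ a lattice in $\R^2$ of covolume
\begin{align*}
v=e\ell^2\sqrt{en}<100\ell^3,
\end{align*}
and $m(\alpha)=\alpha\bar\alpha/(e\ell^2)$ is an integer-valued quadratic form on $\Lambda$. The element
\begin{align*}
\alpha_0=\ell^2(25+12\sqrt{en})\in\Lambda\qquad\text{has}\qquad m(\alpha_0)=\ell^2(625/e-144n).
\end{align*}
So every $\alpha\in\alpha_0+60\Lambda$ satisfies $\alpha\equiv m(\alpha)\equiv1\pmod4$ and $\gcd(m(\alpha),30)=1$.

Let $s$ be the sign of $\beta$. For $R>3\ell$ define
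\begin{align*}
B_R&=\{(x,y)\in\R^2: R<sx<2R,\ \ R<\pm sy<2R\},\\
S_R(\ell,n)&=\{\alpha\in(\alpha_0+60\Lambda)\cap B_R:\ 5n\,m(\alpha)\text{ is squarefree}\}.
\end{align*}
For $\alpha\in S_R(\ell,n)$ we have $\alpha\beta>0$ and $1<\pm m(\alpha)<4R^2/\ell^2$. Proposition \ref{construct} therefore applies to $\alpha$, and the discriminant $d_k=5n\,m(\alpha)$ satisfies
\begin{align}\label{disc}
0<\pm d_k<1360R^2.
\end{align}

\begin{lemma}\label{points}
There is an absolute constant $c>0$ such that every admissible pair satisfies
\begin{align*}
\liminf_{R\to\infty}\frac{\#S_R(\ell,n)}{R^2}\ge\frac c{\ell^3}.
\end{align*}
\end{lemma}

\begin{proof}
The coset $\alpha_0+60\Lambda$ has $\sim R^2/(3600v)$ points in $B_R$. If such a point $\alpha$ is not in $S_R(\ell,n)$, then some $p\ge7$ divides both $n$ and $m(\alpha)$, or has $p^2\mid m(\alpha)$. The integral ideal $\alpha\Lambda^{-1}$ has norm $|m(\alpha)|$. It is therefore divisible by an ideal $\fb$ from the following list: the unique ideal of norm $p$ for each $p\mid n$, and the at most three ideals of norm $p^2$ for each $p\ge7$. By (c) and \eqref{twelfth},
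\begin{align*}
\sum_{\fb}\frac1{N\fb}\le\frac12+\frac3{12}=\frac34.
\end{align*}
Each $\fb$ is prime to $60$, so $(\alpha_0+60\Lambda)\cap\fb\Lambda$ is a coset of $60\fb\Lambda$. It has $\sim R^2/(3600vN\fb)$ points in $B_R$.

To sum these asymptotics over $\fb$, note that any nonzero integral ideal $\fa$ has at most $9R^2/N\fa$ points in $B_R$. Indeed, its nonzero elements have norm at least $N\fa$ in absolute value. So it misses $B_R$ unless $\sqrt{N\fa}\le2R$, and a half-open axis-parallel square of side $\sqrt{N\fa}$ contains at most one of its points. When $\sqrt{N\fa}\le2R$, at most $(R/\sqrt{N\fa}+1)^2\le9R^2/N\fa$ such squares cover $B_R$.

Taking $\fa=\fb\Lambda$, dominated convergence shows that the lower limit is at least $(1-\frac34)/(3600v)$. The lemma follows since $v<100\ell^3$.
\end{proof}

It remains to control repetitions. This is the reason for requiring $n>8\ell^2$.

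\begin{lemma}\label{distinct}
Let $\alpha_1\in S_R(\ell_1,n)$ and $\alpha_2\in S_R(\ell_2,n)$. If $\alpha_1/\alpha_2$ is a square in $F$, then $\ell_1=\ell_2$ and $\alpha_1=\alpha_2$.
\end{lemma}

\begin{proof}
Write $\alpha_1=\gamma^2\alpha_2$. Each $(\alpha_i)$ is $\fl_i^2$ times an integral ideal of squarefree norm, so unique factorization gives $\fl_1=\gamma\fl_2$. Hence $\delta=\gamma\ell_2\in\fl_1$ is an algebraic integer with $|\delta\bar\delta|=\ell_1\ell_2$. Since $1/2<|\alpha_i/\bar\alpha_i|<2$ for both $i$, we also have $1/2<|\delta/\bar\delta|<2$. So $\delta^2$ and $\bar\delta^2$ are less than $2\ell_1\ell_2$, and
\begin{align*}
(\delta-\bar\delta)^2<8\ell_1\ell_2<n.
\end{align*}
But $\delta-\bar\delta\in\Z\sqrt{en}$. Thus $\delta=\bar\delta$ and $\gamma$ is rational. Taking norms in $\fl_1=\gamma\fl_2$ gives $\ell_1=\gamma^2\ell_2$. As the $\ell_i$ are prime, $\ell_1=\ell_2$ and $\gamma^2=1$.
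\end{proof}

\begin{theorem}[Alberts]
Let $G$ be $Q_8$ or $D_4$. Then $G$ has a unique GI-extension $G'$, and $E^\pm(G)=E^\pm(G,G')=\infty$ for both signs.
\end{theorem}

\begin{proof}
Let $\ell_0\ge7$ be such that Lemma \ref{pairs} holds for all primes $\ell\ge\ell_0$. Fix $T$, let $X$ be large, and define $R$ by $X=1360R^2$. Consider the triples $(\ell,n,\alpha)$ with $\ell_0\le\ell\le T$, $(\ell,n)$ admissible and $\alpha\in S_R(\ell,n)$. By Proposition \ref{construct} and \eqref{disc}, each gives an extension $K/k$ counted by $N^\pm(G;X)$.

A given $K$ arises from at most $256$ triples. To see this, recall that an extension of degree at most $16$ contains square roots of at most $16$ square classes of its base field. Applied to $\sqrt{en}$ in $K/\Q$, this leaves at most $16$ choices of $n$. Applied to $\sqrt\alpha$ in $K(\sqrt\beta)/F$, it leaves at most $16$ square classes of $\alpha$ for each $n$. By Lemma \ref{distinct}, the class determines $(\ell,\alpha)$.

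Only finitely many pairs $(\ell,n)$ are involved, and $\#\mathcal{D}^\pm_X\le X$. Lemmas \ref{pairs} and \ref{points} therefore give
\begin{align*}
\liminf_{X\to\infty}\frac{N^\pm(G;X)}{\#\mathcal{D}^\pm_X}\ \ge\ \frac1{256\cdot1360}\sum_{\substack{\ell_0\le\ell\le T\\ \ell\text{ prime}}}\frac{\ell^2}5\cdot\frac c{\ell^3}.
\end{align*}
The sum of the reciprocals of the primes diverges, so letting $T\to\infty$ proves $E^\pm(G)=\infty$. Every counted extension has a GI-extension of $G$ as its Galois group over $\Q$. By Lemma \ref{unique} there is only one, and so $E^\pm(G,G')=E^\pm(G)$.
\end{proof}

\section{Bibliography}

\begin{itemize}
\item[{[A]}] Brandon Alberts: ``Cohen-Lenstra Moments for Some Nonabelian Groups''. arXiv:1606.07867, 2016; J. Th\'eor. Nombres Bordeaux 32, 631--664, 2020. References in the text are to the 2016 version.

\item[{[AK]}] Brandon Alberts and Jack Klys: ``The distribution of $H_8$-extensions of quadratic fields''. arXiv:1611.05595, 2016.

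\item[{[Bh]}] Manjul Bhargava: ``The geometric sieve and the density of squarefree values of invariant polynomials''. arXiv:1402.0031, 2014.

\item[{[Bo]}] Nigel Boston: ``Embedding $2$-groups in groups generated by involutions''. J. Algebra, 2006.

\item[{[CDO]}] Henri Cohen, Francisco Diaz y Diaz and Michel Olivier: ``Enumerating quartic dihedral extensions of $\Q$''. Compositio Math. 133, 65--93, 2002.

\item[{[CL]}] H. Cohen and H. W. Lenstra, Jr.: ``Heuristics on class groups of number fields''. Lecture Notes in Math. 1068, 33--62, Springer, 1984.

\item[{[EV]}] Jordan Ellenberg and Akshay Venkatesh: ``Reflection principles and bounds for class group torsion''. Int. Math. Res. Not., 2007.

\item[{[FK]}] \'Etienne Fouvry and J\"urgen Kl\"uners: ``On the $4$-rank of class groups of quadratic number fields''. Invent. Math. 167, 2007.

\item[{[GH]}] Dorian Goldfeld and Jeffrey Hoffstein: ``Eisenstein series of $\frac12$-integral weight and the mean value of real Dirichlet $L$-series''. Invent. Math. 80, 1985.

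\item[{[K]}] Jack Klys: ``Moments of unramified $2$-group extensions of quadratic fields''. arXiv:1710.00793, 2017.

\item[{[L]}] Franz Lemmermeyer: ``Unramified quaternion extensions of quadratic number fields''. J. Th\'eor. Nombres Bordeaux 9, 51--68, 1997; arXiv:1310.6606.

\item[{[W]}] Melanie Matchett Wood: ``Nonabelian Cohen-Lenstra moments''. Duke Math. J. 168, 377--427, 2019.
\end{itemize}

\end{document}
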